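\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{Local marked boundary rigidity by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lefeuvre proved that a compact manifold with strictly convex boundary, no
conjugate points and hyperbolic trapped set is locally marked boundary rigid as
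soon as the X-ray transform is injective on solenoidal $2$-tensors. We give a
simpler proof, in which an identity for the difference of two distance functions
and a compactness argument in $L^2$ replace the stability and interpolation
estimates. It shows that $C^2$-closeness of the metrics is enough in every
dimension.
\end{abstract}

\maketitle

Manifolds and metrics are smooth unless another regularity is specified.

\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\geq 2$
with non-empty boundary. Its \emph{marked boundary distance} $d_g$ records, for
each homotopy class of paths with fixed endpoints on $\partial M$, the infimum of
the lengths in that class. Equivalently, it is the restriction to
$\partial\wt M\times\partial\wt M$ of the distance $\wt d_g$ of the universal
cover $\wt M$. The metric $g$ is \emph{locally marked boundary rigid} if every
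nearby metric $g'$ with $d_{g'}=d_g$ is isometric to $g$ by a diffeomorphism
which fixes $\partial M$ pointwise.

For simple manifolds the marking plays no role, and one is dealing with the local
form of Michel's conjecture \cite{Mic81}. The conjecture holds for surfaces, by
Pestov--Uhlmann \cite{PU05}, and under a convex foliation condition, by
Stefanov--Uhlmann--Vasy \cite{SUV21}. Local results are due to
Croke--Dairbekov--Sharafutdinov \cite{CDS00}, to Stefanov--Uhlmann \cite{SU04}
and, near a flat metric, to Burago--Ivanov \cite{BI10}. When the trapped set is
hyperbolic, surfaces were treated locally by Guillarmou--Mazzucchelli
\cite{GM18} and globally by Erchenko--Lefeuvre \cite{EL23}. In arbitrary
dimension, Lefeuvre \cite{Lef20} obtained local rigidity in the $C^{N,\alpha}$
topology, with $N=\lfloor\frac{n+1}{2}\rfloor+1$. Ceki\'c--Guillarmou--Lefeuvre
\cite{CGL22} later removed the marking, for lens data and $N$ large. We give a
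new proof of Lefeuvre's theorem. In negative curvature it yields the following.

\begin{theorem}\label{th0}
Let $(M,g)$ be compact, connected and negatively curved, with strictly convex
boundary. There is $\eps>0$ such that, whenever $\|g'-g\|_{C^2}<\eps$ and
$d_{g'}=d_g$, some smooth diffeomorphism $\phi$ of $M$ satisfies
$\phi|_{\partial M}=\mathrm{id}$ and $\phi^*g'=g$.
\end{theorem}

The general statement is Theorem \ref{th1}. As in \cite{CDS00,Lef20}, we arrange
that $f=g'-g$ is solenoidal and we use that the two volumes agree. From there,
\cite{Lef20} combines a stability estimate in Sobolev spaces of negative order,
the averaging lemma of G\'erard--Golse \cite{GG92}, $L^p$ bounds for the X-ray
transform, a Sobolev embedding and two interpolations. We need none of these.
Let $r,r'$ be the distances to a point of $\partial\wt M$ for the two metrics,
and let $v,v'$ be their gradients. Expanding a square gives
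\begin{equation}\label{eq:intro}
f(v,v)=2\,d(r'-r)(v)+|v'-v|^2_{g'}.
\end{equation}
On integrating over the unit tangent bundle, one finds that the \emph{whole}
differential of $r'-r$ is $O(\|f\|_{L^2})$ in $L^2$. This bound prevents $f$ from
oscillating or concentrating, as Plancherel's theorem will show. Thus
$f/\|f\|_{L^2}$ cannot tend weakly to zero as $g'\to g$, whereas injectivity of
the X-ray transform forces it to do so.

Identity \eqref{eq:intro} is a form of the Weierstrass excess formula.
Subtracting two solutions of the eikonal equation is an idea going back to
Mukhometov \cite{Muk81}, and families of distance functions are compared with the
volume in \cite{BI10,Iva11}. Our compactness step is in the spirit of compensated
compactness \cite{Tar79} and of velocity averaging, but uses no result from these
theories. We keep one microlocal input of \cite{Lef20}, namely Guillarmou's
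Proposition \ref{prop:normal}. It serves only for two qualitative facts about the
fixed metric $g$, Lemmas \ref{lem:inj} and \ref{lem:fibre}.

\subsection{Preliminaries}\label{ss:prelim}

We write $\varphi_t$ for the geodesic flow on the unit tangent bundle $SM$,
$d\mu=d\!\vol\,dS_x$ for the Liouville measure, and $\ell_\pm(z)\in[0,\infty]$
for the time that $z\in SM$ takes to leave $SM$ in the future ($+$) or in the
past ($-$). The set $\partial_-SM$ of strictly inward unit vectors along
$\partial M$ carries the measure
$d\mu_\nu=|g(v,\nu)|\,d\!\vol_{\partial M}dS_x$, where $\nu$ is the unit normal.
Following \cite{CGL22}, we say that $g$ is \emph{of Anosov type} if $\partial M$
is strictly convex, there are no conjugate points, and the trapped set
$\{\ell_+=\ell_-=\infty\}$ is a hyperbolic set of the flow. Such a metric has
the following properties.
\begin{itemize}
\item[(A)] Two points of $\wt M$ are joined by exactly one geodesic, which is
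minimizing \cite[Lemma 2.2]{GM18}. Hence $\wt d_g$ is smooth off the diagonal,
and the gradient of $\wt d_g(y,\cdot)$ at $x\neq y$ is the final unit velocity of
the geodesic from $y$ to $x$. By convexity, this geodesic can meet the boundary
only at its ends, and does so transversally.
\item[(B)] The times $\ell_\pm$ are finite almost everywhere
\cite[Proposition 2.4]{Gui17}.
\item[(C)] Every metric sufficiently $C^2$-close to $g$ is of Anosov type
\cite[Proposition 2.1]{GM18}. (The statement there is for surfaces; as noted in
\cite[\S1.4]{Lef20}, its proof does not use the dimension.)
\end{itemize}
In particular $\Omega:=\{z\in SM:\ 0<\ell_-(z)<\infty\}$ is open and has full
measure. For $z\in\Omega$, lifted to $S\wt M$, the geodesic through $z$ enters
$\wt M$ at a point of $\partial\wt M$ which depends smoothly on $z$. We call it
the \emph{entry point} of $z$.

An \emph{extension} $M_e$ of $M$ is, as in \cite[\S2.1, \S2.3]{Gui17} and
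\cite{Lef20}, a manifold of Anosov type obtained by attaching to $M$ a collar
foliated by strictly convex hypersurfaces. Extensions always exist. A geodesic
which points outwards in the collar keeps doing so until it reaches
$\partial M_e$.

\subsection{The X-ray transform}

For $F\in L^1(SM)$ and almost every $z\in\partial_-SM$, put
$IF(z)=\int_0^{\ell_+(z)}F(\varphi_tz)\,dt$. By (B), Santal\'o's formula reads
\begin{equation}\label{eq:santalo}
\int_{SM}F\,d\mu=\int_{\partial_-SM}IF\,d\mu_\nu .
\end{equation}
If $h$ is a symmetric $2$-tensor, $I_2h$ is the transform of the function
$(x,v)\mapsto h_x(v,v)$. By \eqref{eq:santalo}, $I_2:L^2(M)\to L^1(\partial_-SM)$
is bounded.

Let $D$ be the symmetrized covariant derivative on $1$-forms and $D^*$ its formal
adjoint. Along a geodesic one has
$\frac{d}{dt}\,p(\dot\gamma)=Dp(\dot\gamma,\dot\gamma)$, so $I_2Dp=0$ for
$p\in H^1_0(M)$, by density. A tensor $h\in L^2(M)$ is \emph{solenoidal} if
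$D^*h=0$ in the interior, that is, if $\langle h,Dp\rangle=0$ for all
$p\in H^1_0(M)$. The transform $I_2$ is \emph{s-injective} if it is injective on
smooth solenoidal tensors. We write $I^e_2$ for the transform of $M_e$.

The Dirichlet problem for $D^*D$ is elliptic and uniquely solvable
\cite[\S3.3]{Sha94}. Standard elliptic theory therefore makes $D^*D$ an
isomorphism from $H^1_0$ to $H^{-1}$, and from
$\{p\in C^{2,\alpha}:p|_{\partial M}=0\}$ to $C^{0,\alpha}$ for $0<\alpha<1$.
Solutions are smooth, up to the boundary, wherever the data are.

\subsection{The normal operator}

The operator $\Pi=(I_2^e)^*I_2^e$ is given almost everywhere by
\[
\Pi h(x)=\int_{S_xM_e}\Big(\int h(\dot\gamma_{x,v},\dot\gamma_{x,v})\,dt\Big)\,
v^\flat\otimes v^\flat\,dS_x(v),
\]
where $\gamma_{x,v}$ is the maximal geodesic of $M_e$ through $(x,v)$.

\begin{proposition}[{\cite[Proposition 5.9]{Gui17}}]\label{prop:normal}
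$\Pi$ is a pseudodifferential operator of order $-1$ on $M_e^\circ$. For each
$\chi\in C_c^\infty(M_e^\circ)$ there are pseudodifferential operators $Q_j$ of
order $j$ with $Q_1\chi\Pi\chi=\chi^2+D\chi Q_{-2}\chi D^*+Q_{-\infty}$.
\end{proposition}

We use two consequences only. First, $\Pi$ maps $C_c^\infty(M_e^\circ)$ to
$C^\infty(M_e^\circ)$. Second, if $q\in L^2$ has compact support in $M_e^\circ$,
$\Pi q=0$ and $D^*q$ is smooth, then $q$ is smooth.

\subsection{Main results}

\begin{theorem}\label{th1}
Let $(M,g)$ be a compact connected manifold with strictly convex boundary, no
conjugate points and hyperbolic trapped set. Assume that $I_2^e$ is s-injective
on some extension $M_e$. Then there is $\eps>0$ such that, whenever
$\|g'-g\|_{C^2}<\eps$ and $d_{g'}=d_g$, some smooth diffeomorphism $\phi$ of $M$
satisfies $\phi|_{\partial M}=\mathrm{id}$ and $\phi^*g'=g$.
\end{theorem}

Since $N\geq2$, this contains \cite[Theorem 1.2]{Lef20}. To our knowledge, the
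$C^2$ statement is new for $n\geq3$. One may also assume s-injectivity on $M$
instead of $M_e$ (Remark \ref{rem:M}). For metrics of Anosov type, s-injectivity
is known in non-positive curvature \cite{Gui17} and in dimension two
\cite{Lef19}, whence:

\begin{corollary}
The conclusion of Theorem \ref{th1} holds for every metric of Anosov type which
has non-positive curvature or is defined on a surface.
\end{corollary}

Theorem \ref{th0} is a special case, because negatively curved metrics with
strictly convex boundary are of Anosov type.

\section{Technical tools}

From now on $g$ satisfies the assumptions of Theorem \ref{th1}. Unless a
subscript says otherwise, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to the
spaces $L^2(M)$ and $L^2(SM)$ defined by $g$.

\subsection{Reduction of the problem}

The first two lemmas are known, see \cite[Theorem 2.1]{CDS00} and
\cite[Lemmas 2.3--2.5]{GM18}. We include their proofs, in the form that we need.

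\begin{lemma}\label{lem:gauge}
Let $g'_k\to g$ in $C^2$. For $k$ large there is a $C^2$ diffeomorphism $\psi_k$
of $M$, equal to the identity on $\partial M$ and homotopic to the identity
relative to $\partial M$, such that $(\psi_k)_*g'_k-g$ is solenoidal and tends to
$0$ in $C^1$.
\end{lemma}

\begin{proof}
Fix $\alpha\in(0,1)$. If $Y$ is a small $C^{2,\alpha}$ vector field vanishing on
$\partial M$, then $\psi_Y(x)=\exp_xY(x)$ is a diffeomorphism of $M$, joined to
the identity by $\psi_{tY}$. For a metric $g'\in C^{1,\alpha}$, let
$\Phi(Y,g')=D^*_{\psi_Y^*g}\,g'\in C^{0,\alpha}$, the divergence being that of
$\psi_Y^*g$. This is a smooth function of the $2$-jet of $Y$ and the $1$-jet of
$g'$, so $\Phi$ is a $C^1$ map near $(0,g)$. A metric is divergence free for
itself, so $\Phi(Y,\psi_Y^*g)=0$ for all $Y$. Differentiating at $Y=0$ gives
\[
\partial_Y\Phi(0,g)\,Y=-D^*\mathcal L_Yg=-2D^*DY^\flat,
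\]
which is an isomorphism. The implicit function theorem provides $Y_k\to0$ in
$C^{2,\alpha}$ with $\Phi(Y_k,g'_k)=0$. For $\psi_k=\psi_{Y_k}$, this equation
says that $D^*(\psi_k)_*g'_k=0$, and we also have $D^*g=0$. Finally
$\psi_k\to\mathrm{id}$ in $C^2$, so $(\psi_k)_*g'_k\to g$ in $C^1$.
\end{proof}

\begin{lemma}\label{lem:vol}
If $g'$ is of Anosov type and $d_{g'}=d_g$, then $\vol(g')=\vol(g)$.
\end{lemma}

\begin{proof}
The distances between nearby boundary points determine the metric of
$\partial M$. The map $v\mapsto g(v,\cdot)|_{T\partial M}$ identifies
$\partial_-SM$ with the open unit ball bundle of $T^*\partial M$, and $d\mu_\nu$
with its canonical volume. By (A), the geodesic from $y\in\partial\wt M$ to
$x\in\partial\wt M$ corresponds to the differential of
$-\wt d_g(\cdot,x)|_{\partial\wt M}$ at $y$, and its length is $\wt d_g(y,x)$. On
all other covectors $\ell_+=\infty$. Thus $d_g$ determines $\ell_+$ as a function
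on the ball bundle, and we conclude by \eqref{eq:santalo} with $F=1$.
\end{proof}

Suppose now that Theorem \ref{th1} is false, and let $g'_k\to g$ in $C^2$ be a
sequence of counterexamples. By (C) we may take them of Anosov type. Set
\[
g_k=(\psi_k)_*g'_k,\qquad f_k=g_k-g,\qquad \eps_k=\|f_k\|,\qquad h_k=f_k/\eps_k .
\]
Here $\eps_k\neq0$. Otherwise $\psi_k$ would be a $C^2$ isometry between smooth
metrics, hence smooth by the transformation law of the Christoffel symbols, and
$g'_k$ would not be a counterexample. So $h_k$ is solenoidal, $\|h_k\|=1$, and
\[
g_k\to g\ \text{ in } C^1,\qquad d_{g_k}=d_g,\qquad \vol(g_k)=\vol(g).
\]
The metric $g_k$ inherits (A) from $g'_k$, with a distance of class $C^2$ off the
diagonal.

\subsection{The difference of the distance functions}

For $y\in\partial\wt M$, let
\[
u_k^y=\frac{2}{\eps_k}\big(\wt d_{g_k}(y,\cdot)-\wt d_g(y,\cdot)\big).
\]
This function is Lipschitz on $\wt M$ and $C^2$ away from $y$, and it
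\emph{vanishes on $\partial\wt M$}. Given $(x,v)\in\Omega$, lift it to $S\wt M$
and let $y$ be its entry point. Then $v$ is the $g$-gradient of
$\wt d_g(y,\cdot)$ at $x$. Let $v_k$ be the $g_k$-gradient of
$\wt d_{g_k}(y,\cdot)$ at $x$, and put
\[
u_k(x,v)=u_k^y(x),\qquad \omega_k(x,v)=du_k^y(x)\in T_x^*M,\qquad
e_k(x,v)=\frac{|v_k-v|^2_{g_k}}{\eps_k}.
\]
These quantities do not depend on the lift.

\begin{lemma}\label{lem:key}
On $\Omega$ we have
\begin{equation}\label{eq:key}
h_k(v,v)=\omega_k(v)+e_k .
\end{equation}
Moreover:
\begin{enumerate}
\item $I_2h_k\to0$ in $L^1(\partial_-SM)$, and $\omega_k$ is bounded in
$L^2(SM)$;
\item if $L\subset\Omega$ is compact, then $u_k$ is bounded in $L^2(L)$ and
$e_k\to0$ in $L^2(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition $\eps_k\omega_k=2g_k(v_k,\cdot)-2g(v,\cdot)$. Since
$|v_k|_{g_k}=|v|_g=1$,
\[
|v_k-v|^2_{g_k}=2-2g_k(v_k,v)+f_k(v,v)=f_k(v,v)-\eps_k\omega_k(v),
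\]
which is \eqref{eq:key}.

(1) Along a geodesic going from $y$ to another boundary point, $\omega_k(v)$ is
the derivative of $u_k^y$, which vanishes at both ends. Hence
$I_2h_k=Ie_k\geq0$. Expanding the volume form, we have
$0=\vol(g_k)-\vol(g)=\frac12\int_M\tr f_k+O(\eps_k^2)$. So by \eqref{eq:santalo},
\[
\|I_2h_k\|_{L^1}=\int_{SM}e_k\,d\mu=\int_{SM}h_k(v,v)\,d\mu
=\frac{|\mathbb S^{n-1}|}{n\,\eps_k}\int_M\tr f_k=O(\eps_k).
\]
It follows that $w_k:=(v_k-v)/\eps_k$ is bounded in $L^2(SM)$, and so is
$\omega_k=2g_k(w_k,\cdot)+2h_k(v,\cdot)$.

(2) Let $T=\max_L\ell_-$. From
$|u_k(z)|\leq\int_0^{\ell_-(z)}|\omega_k(\varphi_{-t}z)|\,dt$ and the invariance
of $\mu$ we get $\|u_k\|_{L^2(L)}\leq T\|\omega_k\|$. Since
$e_k=|v_k-v|_{g_k}|w_k|_{g_k}$, it remains to see that $v_k-v\to0$ uniformly on
$L$. By compactness, it suffices to consider $y_k\to y$ and $x_k\to x\neq y$ in
$\wt M$, and the $g_k$-geodesics $\gamma_k:[0,1]\to\wt M$ from $y_k$ to $x_k$.
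They are minimizing, so their speeds are bounded. As $g_k\to g$ in $C^1$, the
geodesic equation bounds them in $C^2$, and each of their $C^1$ limits is a
$g$-geodesic from $y$ to $x$. By (A) there is only one, so the final unit
velocities converge to that of this geodesic.
\end{proof}

\subsection{Three linear lemmas}

The first lemma extends s-injectivity to $L^2$. The argument is the usual one,
compare \cite{SU04,Lef20}.

\begin{lemma}\label{lem:inj}
If $h\in L^2(M)$ is solenoidal and $I_2h=0$, then $h=0$.
\end{lemma}

\begin{proof}
Extend $h$ by zero to $M_e$. A geodesic of $M_e$ meets $M$ in at most one
segment, so $I_2^eh=0$. Let $p\in H^1_0(M_e)$ solve $D^*Dp=D^*h$, and put
$q=h-Dp$. Then $D^*q=0$ and $I_2^eq=0$. On $M_e\setminus M$ we have $D^*Dp=0$, so
$p$ is smooth there, up to $\partial M_e$.

Take $\chi\in C_c^\infty(M_e^\circ)$ equal to $1$ near $M$. The tensor
$q_0=h-D(\chi p)$ has compact support and $I_2^eq_0=0$, while
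$q_0-q=D((1-\chi)p)$ is smooth on $M_e$. Thus $\Pi q_0=0$ and $D^*q_0$ is smooth.
By Proposition \ref{prop:normal}, $q_0$ is smooth. Hence $q$ is smooth on $M_e$,
and $q=0$ by s-injectivity.

On the collar $Dp=-q$. So if $x\in M_e\setminus M$ and $v$ points outwards, and
if $\gamma$ is the geodesic from $(x,v)$ to $\partial M_e$, then
\begin{equation}\label{eq:collar}
p_x(v)=\int_\gamma q(\dot\gamma,\dot\gamma)\,dt .
\end{equation}
Therefore $p=0$ outside $M$, which means that $p\in H^1_0(M)$. Finally
$\|h\|^2=\langle h,Dp\rangle=0$.
\end{proof}

\begin{remark}\label{rem:M}
This is the only use of s-injectivity. Without it, $q$ is still smooth, and
\eqref{eq:collar} shows that $p|_{\partial M}$ is smooth. Since $D^*Dp=0$ in
$M^\circ$, both $p$ and $h=q+Dp$ are then smooth on $M$. So the lemma also holds
if $I_2$ is s-injective on $M$.
\end{remark}

\begin{lemma}\label{lem:fibre}
For every $x\in M$, the time $\ell_-(x,v)$ is finite for almost every
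$v\in S_xM$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(M_e^\circ)$ with $\chi\geq0$ and $\chi=1$ on $M$. The
function $J(x,v)=\int\chi(\gamma_{x,v}(t))\,dt$ is lower semicontinuous, and
$J\geq\ell_-$ on $SM$. Its integral over $S_xM$ equals $\tr\Pi(\chi g)(x)$ for
almost every $x$, and this smooth function is bounded on $M$. By Fatou's lemma,
the same bound holds for the integral at every $x\in M$.
\end{proof}

The last lemma is the source of compactness. Let
$\Sigma=\{\theta\in\mathbb S^{n-1}:\theta_n>0\}$, and write $\|\cdot\|_\Sigma$
for the norm of $L^2(\Sigma,\C)$. Define
\[
Pa=\frac{n}{|\Sigma|}\int_\Sigma a(\theta)\,\theta\,d\theta\in\C^n,\qquad
\xi\odot b=\tfrac12(\xi\otimes b+b\otimes\xi).
\]
If $a(\theta)=b\cdot\theta$, then $Pa=b$.

\begin{lemma}\label{lem:sphere}
For every $\eta>0$ there is $C_\eta>0$ such that, for all
$\xi\in\R^n\setminus\{0\}$, all complex symmetric matrices $A$ and all
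$a\in L^2(\Sigma,\C)$,
\[
|A-\xi\odot Pa|\leq\eta\,|\xi|\,\|a\|_\Sigma
+C_\eta\,\|A(\theta,\theta)-(\xi\cdot\theta)\,a\|_\Sigma .
\]
\end{lemma}

\begin{proof}
Replacing $(\xi,a)$ by $(\xi/|\xi|,|\xi|a)$, we may assume $|\xi|=1$. If the
inequality fails for every constant, there are sequences with
\[
|A_j-\xi_j\odot Pa_j|=1,\qquad \|a_j\|_\Sigma\leq1/\eta,\qquad
\|A_j(\theta,\theta)-(\xi_j\cdot\theta)a_j\|_\Sigma\to0 .
\]
Along a subsequence, $\xi_j\to\xi$, $A_j\to A$, and $a_j\rightharpoonup a$ weakly.
Then $|A-\xi\odot Pa|=1$ and $A(\theta,\theta)=(\xi\cdot\theta)a(\theta)$ on
$\Sigma$. The odd function $A(\theta,\theta)/(\xi\cdot\theta)$ is therefore square
integrable on $\mathbb S^{n-1}$. As $t^{-2}$ is not integrable at $0$, the
quadratic form $A$ must vanish on $\xi^\perp$, that is, $A=\xi\odot b$ for some
$b$. But then $a=b\cdot\theta$ and $Pa=b$, which contradicts
$|A-\xi\odot Pa|=1$.
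\end{proof}

\section{End of the proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Any weak limit of $(h_k)$ in $L^2(M)$ is solenoidal and, by Lemma
\ref{lem:key}(1), lies in the kernel of $I_2$. So Lemma \ref{lem:inj} gives
$h_k\rightharpoonup0$.

Below, $\lesssim$ denotes an inequality up to a constant depending only on $n$,
and $o(1)$ refers to $k\to\infty$ with everything else fixed. We claim that for
every $\eta>0$, each $x_0\in M$ has a neighbourhood $V$ in $M$ such that
\begin{equation}\label{eq:local}
\|\chi h_k\|^2\lesssim\eta\,m_k^2+o(1),\qquad\text{where }\
m_k:=\|\chi h_k\|+\|\chi\omega_k\|,
\end{equation}
for all real $\chi\in C_c^\infty(V)$. (The function $\chi$ need not vanish on
$\partial M$.) Granting this, cover $M$ by finitely many such neighbourhoods and
sum \eqref{eq:local} over a subordinate family with $\sum\chi_j^2=1$. We obtain
\[
1=\|h_k\|^2\lesssim\eta\,(1+\|\omega_k\|^2)+o(1).
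\]
Since $\omega_k$ is bounded in $L^2(SM)$, this is absurd for $\eta$ small, and
the theorem follows. We now prove \eqref{eq:local}.

\medskip
\emph{Step 1: choice of $V$.} Let $\delta=\min(1,\eta/C_\eta)$. Take coordinates
centred at $x_0$ and orthonormal at $x_0$. If $x_0\in\partial M$, arrange that $M$
is given by $x_n\leq0$, so that the vectors of $\Sigma$ point outwards. In both
cases $(x_0,\theta)\in\Omega$ for almost every $\theta\in\Sigma$, by Lemma
\ref{lem:fibre}. Choose a compact set $G\subset\Sigma$ of such directions with
$|\Sigma\setminus G|\leq\delta^2$.

Lift the chart to $\wt M$. For $\theta$ near $G$, let $y(\theta)\neq x_0$ be the
entry point of $(x_0,\theta)$, and let $v_\theta(x)$ be the gradient of
$\wt d_g(y(\theta),\cdot)$ at $x$. This vector is smooth in $(x,\theta)$, and
$v_\theta(x_0)=\theta$. We can thus take $V$ so small that, for $x\in V$ and
$\theta\in G$:
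\begin{itemize}
\item the eigenvalues of $(g_{ij}(x))$ lie in $[\frac12,2]$, and
$|v_\theta(x)-\theta|\leq\delta$;
\item the map $G\ni\theta\mapsto v_\theta(x)\in S_xM$ is injective, with Jacobian
at least $\frac12$;
\item $(x,v_\theta(x))$ stays in a compact set $L\subset\Omega$.
\end{itemize}
For $F$ defined on $\Omega$, set $\bar F(x,\theta)=F(x,v_\theta(x))$ on
$V\times G$, and $\bar F=0$ elsewhere on $\R^n\times\Sigma$. A change of variables
gives
\begin{equation}\label{eq:change}
\|\chi\bar F\|_{L^2(\R^n\times\Sigma)}\lesssim\|\chi F\|_{L^2(L)},
\end{equation}
and likewise without $\chi$.

\medskip
\emph{Step 2: an equation with constant coefficients.} The entry point of
$(x,v_\theta(x))$ is $y(\theta)$, whatever $x\in V$. Hence on $V\times G$ we have
$\bar u_k=u_k^{y(\theta)}$ and $d_x\bar u_k=\bar\omega_k$, and $\bar u_k$ vanishes
when $x\in\partial M$. By Lemma \ref{lem:key} and \eqref{eq:change}, the sequences
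\[
U_k=\chi\bar u_k\qquad\text{and}\qquad R_k=\bar u_k\,d\chi
\]
are therefore bounded in $L^2(\Sigma,H^1(\R^n))$. Extending $\chi h_k$ by zero to
$\R^n$, we have on $\R^n\times\Sigma$
\begin{equation}\label{eq:flat}
d_xU_k=\chi\bar\omega_k+R_k,\qquad
\chi h_k(\theta,\theta)-d_xU_k(\theta)=E_k-R_k(\theta),
\end{equation}
where $E_k:=\chi h_k(\theta,\theta)-\chi\bar\omega_k(\theta)$. For
$\theta\notin G$, this is just $\chi h_k(\theta,\theta)$. For $\theta\in G$, the
identity \eqref{eq:key} gives
\[
E_k=\chi\big(h_k(\theta,\theta)-h_k(v_\theta,v_\theta)\big)
+\chi\bar\omega_k(v_\theta-\theta)+\chi\bar e_k .
\]
By the choice of $G$ and $V$, by \eqref{eq:change} and by Lemma \ref{lem:key}(2),
\begin{equation}\label{eq:E}
\|E_k\|_{L^2(\R^n\times\Sigma)}\lesssim\delta\,m_k+o(1).
\end{equation}

\medskip
\emph{Step 3: $\chi h_k$ is almost potential.} Let $p_k(x)=P(U_k(x,\cdot))$,
viewed as a $1$-form. It is supported in the support of $\chi$ and bounded in
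$H^1_0(M)$. Put
\[
(D_0p_k)_{ij}=\tfrac12\big(\partial_i(p_k)_j+\partial_j(p_k)_i\big),\qquad
B_k=\chi h_k-D_0p_k .
\]
Take the Fourier transform in $x$, and apply Lemma \ref{lem:sphere} to
$A=\wh{\chi h_k}(\xi)$ and $a=i\,\wh U_k(\xi,\cdot)$. In view of \eqref{eq:flat},
for almost every $\xi$,
\[
|\wh B_k(\xi)|\leq\eta\,\|\wh{\chi\bar\omega_k}(\xi,\cdot)\|_\Sigma
+C_\eta\|\wh E_k(\xi,\cdot)\|_\Sigma
+(\eta+C_\eta)\|\wh R_k(\xi,\cdot)\|_\Sigma .
\]
Now $\langle\chi h_k,B_k\rangle=\int_{\R^n}\tr(T_kB_k)\,dx$, where $T_k$ is the
matrix $\sqrt{\det g}\;g^{-1}(\chi h_k)\,g^{-1}$. It satisfies
$\|T_k\|_{L^2(\R^n)}\lesssim m_k$. It has fixed compact support and tends weakly
to zero, so $T_k\to0$ in $H^{-1}(\R^n)$ by Rellich's theorem. Multiply the last
display by $|\wh T_k(\xi)|$ and integrate. Plancherel's theorem, together with
\eqref{eq:change} and \eqref{eq:E}, yields
\begin{align*}
|\langle\chi h_k,B_k\rangle|
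&\lesssim m_k\,(\eta+C_\eta\delta)\,m_k
+(\eta+C_\eta)\|T_k\|_{H^{-1}}\|R_k\|_{L^2(\Sigma,H^1)}+o(1)\\
&\lesssim\eta\,m_k^2+o(1).
\end{align*}

It remains to use that $h_k$ is solenoidal. Since $\chi p_k\in H^1_0(M)$,
\[
\|\chi h_k\|^2-\langle\chi h_k,B_k\rangle=\langle h_k,\chi D_0p_k\rangle
=\langle h_k,\ \chi D_0p_k-D(\chi p_k)\rangle .
\]
The tensor $\chi D_0p_k-D(\chi p_k)$ contains no derivative of $p_k$. It is thus
bounded in $H^1(M)$, hence relatively compact in $L^2(M)$. As
$h_k\rightharpoonup0$, the right-hand side tends to zero. This proves
\eqref{eq:local}, and with it the theorem.
\end{proof}

\begin{thebibliography}{CDS00}

\bibitem[BI10]{BI10}
D.~Burago and S.~Ivanov.
\newblock Boundary rigidity and filling volume minimality of metrics close to a
flat one.
\newblock {\em Ann. of Math. (2)}, 171(2):1183--1211, 2010.

\bibitem[CDS00]{CDS00}
C.~B. Croke, N.~S. Dairbekov, and V.~A. Sharafutdinov.
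\newblock Local boundary rigidity of a compact Riemannian manifold with curvature
bounded above.
\newblock {\em Trans. Amer. Math. Soc.}, 352(9):3937--3956, 2000.

\bibitem[CGL22]{CGL22}
M.~Ceki\'c, C.~Guillarmou, and T.~Lefeuvre.
\newblock Local lens rigidity for manifolds of Anosov type.
\newblock arXiv:2204.02476.

\bibitem[EL23]{EL23}
A.~Erchenko and T.~Lefeuvre.
\newblock Marked boundary rigidity for surfaces of Anosov type.
\newblock arXiv:2305.06893.

\bibitem[GG92]{GG92}
P.~G\'erard and F.~Golse.
\newblock Averaging regularity results for PDEs under transversality assumptions.
\newblock {\em Comm. Pure Appl. Math.}, 45(1):1--26, 1992.

\bibitem[GM18]{GM18}
C.~Guillarmou and M.~Mazzucchelli.
\newblock Marked boundary rigidity for surfaces.
\newblock {\em Ergodic Theory Dynam. Systems}, 38(4):1459--1478, 2018.

\bibitem[Gui17]{Gui17}
C.~Guillarmou.
\newblock Lens rigidity for manifolds with hyperbolic trapped sets.
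\newblock {\em J. Amer. Math. Soc.}, 30(2):561--599, 2017.

\bibitem[Iva11]{Iva11}
S.~Ivanov.
\newblock Local monotonicity of Riemannian and Finsler volume with respect to
boundary distances.
\newblock arXiv:1109.4091.

\bibitem[Lef19]{Lef19}
T.~Lefeuvre.
\newblock On the s-injectivity of the X-ray transform on manifolds with
hyperbolic trapped set.
\newblock {\em Nonlinearity}, 32, 2019. arXiv:1807.03680.

\bibitem[Lef20]{Lef20}
T.~Lefeuvre.
\newblock Local marked boundary rigidity under hyperbolic trapping assumptions.
\newblock {\em J. Geom. Anal.}, 30, 2020. arXiv:1804.02143.

\bibitem[Mic81]{Mic81}
R.~Michel.
\newblock Sur la rigidit\'e impos\'ee par la longueur des g\'eod\'esiques.
\newblock {\em Invent. Math.}, 65(1):71--83, 1981.

\bibitem[Muk81]{Muk81}
R.~G. Mukhometov.
\newblock On a problem of reconstructing Riemannian metrics.
\newblock {\em Siberian Math. J.}, 22(3):420--433, 1981.

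\bibitem[PU05]{PU05}
L.~Pestov and G.~Uhlmann.
\newblock Two dimensional compact simple Riemannian manifolds are boundary
distance rigid.
\newblock {\em Ann. of Math. (2)}, 161(2):1093--1110, 2005.

\bibitem[Sha94]{Sha94}
V.~A. Sharafutdinov.
\newblock {\em Integral geometry of tensor fields}.
\newblock VSP, Utrecht, 1994.

\bibitem[SU04]{SU04}
P.~Stefanov and G.~Uhlmann.
\newblock Stability estimates for the X-ray transform of tensor fields and
boundary rigidity.
\newblock {\em Duke Math. J.}, 123(3):445--467, 2004.

\bibitem[SUV21]{SUV21}
P.~Stefanov, G.~Uhlmann, and A.~Vasy.
\newblock Local and global boundary rigidity and the geodesic X-ray transform in
the normal gauge.
\newblock {\em Ann. of Math. (2)}, 194(1):1--95, 2021.

\bibitem[Tar79]{Tar79}
L.~Tartar.
\newblock Compensated compactness and applications to partial differential
equations.
\newblock In {\em Nonlinear analysis and mechanics: Heriot-Watt Symposium,
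Vol.~IV}, pages 136--212. Pitman, 1979.

\end{thebibliography}

\end{document}
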